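# Global frequency locking and an unbounded patterning range in a periodically forced Cahn-Hilliard model for Langmuir-Blodgett transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of the transfer velocity is analyzed in a generalized Cahn-Hilliard model for Langmuir-Blodgett transfer. Simulations have shown frequency locking and a moderate widening of the velocity range in which stripes form. We prove that suitable forcing extends this range to all mean velocities $\bar v>0$. On a sufficiently long domain, there is a waveform with mean $\bar v$ for which every solution converges to one locked stripe pattern. For harmonic forcing on a domain of length $L$, locking is global for all amplitudes $A\le1$ and frequencies $\omega$ once $\bar v\gtrsim\sqrt L$. At large $\bar v$, stripes are deposited if $\bar v(1-A+\omega^2)$ is small and are absent if it is large. The locked state remains globally attracting in two dimensions, so that all transversal structure decays.

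## I. Introduction

A periodic drive can impose its rhythm on a nonlinear oscillator [1]. In an extended system that leaves a pattern behind, this rhythm becomes a length scale. Langmuir-Blodgett (LB) transfer is an example. A plate is withdrawn from a bath covered by a surfactant monolayer, and the substrate promotes the transition from the liquid-expanded (LE) to the liquid-condensed (LC) phase. At intermediate velocities the two phases are deposited as alternating stripes. A Cahn-Hilliard model captures this process [2,3], including locking to prestructured substrates [4].

Ly, Thiele, Chi and Gurevich [5] proposed modulating the velocity instead of the substrate. Their simulations show Arnold tongues, a devil's staircase and a moderate extension of the natural patterning range $0.026\lesssim v\lesssim0.06$. In two dimensions they find multistability and an enhanced transversal instability. They also report, without showing data, that very strong forcing leads to 1:1 locking.

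The analytical results we know of concern unforced transfer. Refs. [6,7] establish well-posedness and, for small constant velocity, an attractor and convergence to steady states. Refs. [8,9] construct small-amplitude patterns near Hopf bifurcations of related quenched equations. In a different setting, mixing flows are known to suppress phase separation [10].

Here we prove three results for the forced model, each valid for arbitrary initial data.

1. Fast transfer, either on average or in one stroke per period, produces a unique, globally attracting locked state (Theorems 1 and 4).
2. Stop-and-go forcing deposits stripes at every mean velocity, on arbitrarily long domains (Theorem 2).
3. For harmonic forcing at large $\bar v$, the patterning region is determined up to constant factors by one combination of $\bar v$, $A$ and $\omega$ (Theorem 3).

Several ingredients are established ideas: contraction implies entrainment [11], exponential weights detect convective stabilization [8,12], and localized energy estimates control Cahn-Hilliard solutions on large domains [13]. Stop-and-go motion is also used in flow coating [14]. The new steps are a bound on the growth of perturbations that is linear in the dissipation, and a sign condition on the exported free energy that forces stripes to survive.

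Sections II and III introduce the model and the solution measures. Section IV treats one dimension, Sec. V treats two, and Sec. VI concludes.

## II. Theoretical model

The scaled surfactant density obeys

$$
c_t=\Delta w-v(t)c_x,\qquad w=-\Delta c+\phi(c)-\phi(c_0)+\mu\zeta(x),\qquad \phi(c)=c^3-c. \tag{1}
$$

The domain $\Omega$ is $(0,L)$ or $(0,L)\times\mathbb R/L_y\mathbb Z$, and the plate moves towards $x=L$. The velocity $v\ge0$ is piecewise continuous and $T$-periodic with mean $\bar v$. The forcing of Ref. [5] is

$$
v=\bar v(1+A\sin\omega t),\qquad 0\le A\le 1. \tag{2}
$$

The boundary conditions are

$$
c=c_0,\ \ \Delta c=0\quad (x=0),\qquad c_x=w_x=0\quad(x=L). \tag{3}
$$

Two details differ from Ref. [5].

- That work lists five conditions in $x$ for a fourth-order equation. We use the inlet conditions of Ref. [3], and at the outlet we replace $c_{xx}=0$ by a vanishing diffusive flux, as in Ref. [15].
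- We cut off the tails of the hyperbolic tangent in $\zeta$, whose monotone profile Ref. [5] leaves free. Thus $\zeta$ is smooth and nonincreasing, vanishes near $x=0$, and equals $-1$ for $x\ge x_1$. We take $L\ge x_1+1$.

Put $u=c-c_0$. The free energy density relative to the bath is

$$
G(c)=\int_{c_0}^c[\phi(\tilde c)-\phi(c_0)]\,d\tilde c=\frac{u^2}{4}\left[(c+c_0)^2-2(1-c_0^2)\right]\ \ge -g,
$$

where $g=-\min G$. Let $c_+$ be the largest root of $\phi(c_+)=\phi(c_0)+\mu$, and set $u_+=c_+-c_0$ and $a_+=\phi'(c_+)$. We assume

$$
-1<c_0<-\sqrt{2/3},\qquad c_+>2/\sqrt3,\qquad 2\gamma:=-G(c_+)-\mu^2/a_+>0. \tag{4}
$$

The standard values $c_0=-0.9$, $\mu=0.5$ [3] satisfy (4), since $1.24<c_+<1.25$, $G(c_+)<-0.29$ and $\mu^2/a_+<0.07$.

Define the energy and the dissipation by

$$
E=\int_\Omega\left(\tfrac12|\nabla c|^2+G\right),\qquad \mathcal D=\int_\Omega|\nabla w|^2 .
$$

Multiplying (1) by $w-\mu\zeta$ gives

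$$
\dot E+v\int_{x=L}\left(G+\tfrac12c_y^2\right)+\frac v2\int_{x=0}c_x^2=-\mathcal D+\mu\int_\Omega\zeta'w_x\le K-\frac{\mathcal D}2, \tag{5}
$$

with $K=\frac12\mu^2\|\zeta'\|_2^2$. In one dimension the boundary integrals are point values.

Initial data are arbitrary in $H^1$, subject to $u=0$ at $x=0$. Standard semilinear parabolic theory [16] and (5) give a unique global solution. For $t>0$ it is locally square integrable in time with values in $H^4$, which justifies the calculations below. A solution bounded in $H^1$ is bounded in $H^{3/2}$ for $t\ge1$.

Constants $C$ depend only on $c_0,\mu,\zeta$ and, in two dimensions, on $L_y$. Further dependences are shown as subscripts.

## III. Solution measures

We read the deposit off the signal $c_L(t)=c(L,t)$ that leaves the domain, and write $u_L=c_L-c_0$. By (4),

$$
G(c)<0\quad\Longrightarrow\quad c>c_{\rm LC}:=|c_0|-\sqrt{2(1-c_0^2)}>0 .
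$$

A solution *deposits stripes* if $c_L>c_{\rm LC}$ and $c_L<c_0/2$ both occur at arbitrarily late times while the plate moves.

We count one stripe for each upward passage of $c_L$ through a band $|c|\le\varepsilon_0$, where $0<\varepsilon_0<\min(c_{\rm LC},|c_0|/2)$. The synchronization order $W$ is the mean count per forcing period, so the mean stripe distance is $\bar vT/W$. If a solution converges uniformly to a $T$-periodic one, then $W$ is the integer count of the limit. Here $\pm\varepsilon_0$ must avoid the local extreme values of the limiting signal, which excludes at most countably many choices.

Let $\langle\cdot\rangle$ denote the upper limit of long-time averages. Since $E\ge-g|\Omega|$, Eq. (5) yields

$$
\langle\mathcal D\rangle\le C(1+\bar v), \tag{6}
$$

independently of $L$, the waveform and the solution. The dissipation in turn controls the profile.

**Lemma 1.** *Every state satisfying (3) obeys*

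$$
\|\nabla c\|_\infty^2\le C(1+\mathcal D),\qquad \|u\|_\infty^2\le C\left[1+\mathcal D^{1/2}+(L\mathcal D)^{1/3}\right]. \tag{7}
$$

*Proof in one dimension.* We keep vector notation for later use. The gradient $p=\nabla c$ satisfies

$$
-\Delta p+\phi'(c)p=f:=\nabla(w-\mu\zeta),\qquad \|f\|_2^2\le C(1+\mathcal D),
$$

and $p\cdot p_x=0$ at $x=0$ and $x=L$.

The function $X(c)=\int_{c_0}^c(2-3\tilde c^2)_+\,d\tilde c$ is bounded, and $\phi'\ge1-X'$. Testing with $\chi p$, where $\chi=e^{-|x-x_*|/2}$, gives

$$
\int\chi(|\nabla p|^2+|p|^2)\le\int\chi|p|\left(|f|+\tfrac12|\nabla p|\right)+\int\chi\,\nabla X(c)\cdot\nabla c .
$$

The last integral equals $-\int X(c)(\chi\Delta c+\chi'c_x)$, which is at most $C\int\chi(|\nabla p|+|p|)$. By Young's inequality,

$$
\int\chi(|\nabla p|^2+|p|^2)\le C(1+\mathcal D)\qquad\text{for every }x_*. \tag{8}
$$

Sobolev embedding gives the first bound in (7).

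Since $w(0)=0$, we have $|w|\le\sqrt{x\mathcal D}$. At a maximum of $|u|$, the definition of $w$ gives $\operatorname{sgn}(u)G'(c)\le\sqrt{L\mathcal D}+\mu$. The cubic growth of $G'$ gives the second bound. ∎

Lemma 1 implies $E\le C_L(1+\mathcal D)$. Together with (5), this shows that every solution is bounded in $H^1$ for all times.

## IV. Synchronization effects in one dimension

We first give conditions under which the forcing determines the solution completely.

**Theorem 1.** *There is a constant $C_*$ such that the conclusion below holds in each of two cases.*

*(i) $\bar v\ge C_*(L^{1/2}+V^{2/3})$, where $V=\max v$.*

*(ii) Each period contains a stroke in which the plate advances by $\ell>L$ at a constant speed $V\ge V_*(L,\ell,T,\bar v)$.*

*Then there is exactly one $T$-periodic solution $c_*$. Every solution converges to it exponentially fast and uniformly in space.*

*Proof. Step 1: a weighted distance.* For two solutions $c_1,c_2$, put

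$$
q=c_1-c_2,\qquad a=c_1^2+c_1c_2+c_2^2,\qquad s=|\nabla c_1|+|\nabla c_2| .
$$

Then $a\ge0$, $|\nabla a|\le2\sqrt a\,s$ and $q_t=\Delta(-\Delta q-q+aq)-vq_x$.

For $\eta,V\ge1$ define

$$
\delta=\frac{V^{-1/3}}{8\eta},\qquad \sigma(x)=\eta\int_0^x\min\left\{1,\frac{L-\tilde x}{\delta}\right\}d\tilde x,\qquad\rho=e^{-2\sigma}.
$$

Set $N_\eta=\int\rho q^2$ and $P=\int\rho(\Delta q)^2$. Because $\sigma'(L)=0$, the function $\rho q$ vanishes at $x=0$ and has zero normal derivative at $x=L$. Hence

$$
\tfrac12\dot N_\eta=-\int\Delta(\rho q)(\Delta q+q)-\int\nabla(\rho q)\cdot\nabla(aq)-v\int\sigma'\rho q^2-\frac v2\int_{x=L}\rho q^2 . \tag{9}
$$

Integration by parts also gives

$$
\int\rho|\nabla q|^2\le2\sqrt{N_\eta P}+4\eta^2N_\eta . \tag{10}
$$

For the first term in (9), use

$$
\Delta(\rho q)=\rho\left[\Delta q-4\sigma'q_x+(4\sigma'^2-2\sigma'')q\right],\qquad|\sigma''|\le8\eta^2V^{1/3}.
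$$

By (10) and Young's inequality, this term is at most $-P/2+C_\eta V^{2/3}N_\eta$.

The integrand of the second term is at most

$$
\rho\left[-a|\nabla q|^2+2\sqrt a\,(s+\eta\sqrt a)|q||\nabla q|+4\eta\sqrt a\,s\,q^2\right]\le4\rho\,(s^2+\eta^2a)\,q^2 .
$$

The third term equals $-\eta vN_\eta$, up to a correction from the layer $x>L-\delta$. In this layer $\rho$ varies by a factor less than 2, and $q(x)^2\le2q(L)^2+2\delta\int_{L-\delta}^Lq_x^2\,dx$. For $v\le V$, the correction is therefore at most

$$
v\eta\int_{x>L-\delta}\rho q^2\le\frac v2\int_{x=L}\rho q^2+V^{1/3}\int\rho|\nabla q|^2 .
$$

The boundary part cancels the last term of (9). By (10), the remainder is at most $P/2+C_\eta V^{2/3}N_\eta$.

Adding the estimates and using Lemma 1, we obtain, whenever $v\le V$,

$$
\dot N_\eta\le\Big[-2\eta v+C(1+\mathcal D_1+\mathcal D_2)+C_\eta\Big(V^{2/3}+\sum_{i=1,2}\big[\mathcal D_i^{1/2}+(L\mathcal D_i)^{1/3}\big]\Big)\Big]N_\eta . \tag{11}
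$$

The coefficient of the term linear in $\mathcal D_i$ does not depend on $\eta$. The same calculation with $\rho=1$ gives, for $N_0=\int q^2$ and any $v\ge0$,

$$
\dot N_0\le C(1+\mathcal D_1+\mathcal D_2)N_0 . \tag{12}
$$

*Step 2: averaging.* In case (i), take $C_*\ge1$, so that $V\ge\bar v\ge1$. By (6) and Jensen's inequality, the average of the bracket in (11) is at most

$$
-2\eta\bar v+C_1\bar v+C_\eta\left[V^{2/3}+\bar v^{1/2}+(L\bar v)^{1/3}\right],
$$

with $C_1\ge1$ independent of $\eta$. Choose $\eta=C_1$. The square bracket is at most $3C_*^{-1/2}\bar v$, so the average is negative for large $C_*$.

In case (ii), use (11) during the stroke and (12) otherwise. Since $N_\eta\le N_0\le e^{2\eta L}N_\eta$, the mean growth of $\ln N_0$ per period is at most

$$
-2\eta(\ell-L)+CT(1+\bar v)+o(1)\qquad(V\to\infty).
$$

Indeed, the stroke lasts a time $\ell/V$. The terms multiplied by $C_\eta$ therefore contribute $o(1)$, by (6) and Hölder's inequality. Choosing first $\eta$ and then $V$ large makes the growth negative.

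In both cases any two solutions approach each other exponentially in $L^2$.

*Step 3: the periodic solution.* Apply this to $c(t)$ and $c(t+T)$. The sequence $c(nT)$ is Cauchy in $L^2$ and bounded in $H^1$, so its limit lies in $H^1$. By (5) and (12), the period map is $L^2$-continuous on $H^1$-bounded sets. The limit is thus a fixed point, and it attracts every solution. Interpolation with the $H^{3/2}$ bound gives uniform convergence. ∎

Under these conditions $W$ is an integer. Fractional locking, quasiperiodicity, chaos and multistability are all excluded. The locked state could still be homogeneous, so we next show how to obtain stripes.

**Theorem 2.** *For every $\bar v>0$ there are $v_0\in(0,\bar v)$, $L_0$ and $T_0$ with the following property. Let $L\ge L_0$ and $T\ge T_0$. Let $v$ have mean $\bar v$ and equal $v_0$ except during one interval of duration at most 1 in each period. Then every solution deposits stripes. For $\bar v\ge1$, the numbers $v_0,L_0,T_0$ can be chosen independently of $\bar v$.*

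We will show that the plate exports negative relative free energy, which requires the LC phase, but little excess mass, which requires the LE phase.

With $\psi_r=\min(x/r,1)$ and $r\le L$, the mass balance reads

$$
\frac{d}{dt}\int\psi_ru+vu_L=J_r:=\frac1r\int_0^r(vu-w_x)\,dx . \tag{13}
$$

**Lemma 2.** *There is $v_s\in(0,1]$ such that the following holds. Let $v_0\le v_s$, $\xi=3a_+/(2v_0)$, $L\ge\xi$ and $\Lambda=\mu\int(\zeta+\psi_\xi)u$. Whenever $v_0/2\le v\le2v_0$,*

$$
\frac d{dt}(E+\Lambda)+vG(c_L)\le-\frac{\mathcal D}8-\gamma v . \tag{14}
$$

*Moreover, $|\Lambda|\le C_\xi(1+\sqrt{\mathcal D})$ at all times.*

*Proof.* The difference $z=c-c_+$ solves

$$
-z_{xx}+\beta z=w-\mu(1+\zeta),\qquad \beta=c^2+cc_++c_+^2-1,
$$

with $z(0)<0$ and $z_x(L)=0$. By (4), $\beta\ge b:=\frac34c_+^2-1>0$ everywhere, and $\beta\ge a_+$ where $z\ge0$.

Recall that $|w|\le\sqrt{x\mathcal D}$ and that $1+\zeta\ge0$ is supported in $[0,x_1]$. We apply the maximum principle with barriers built from the concave increasing function $\sqrt x$ and from $\cosh[\sqrt b(L-x)/2]/\cosh[\sqrt bL/2]$. This gives

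$$
z\le\frac{\sqrt{x\mathcal D}}{a_+},\qquad |z|\le C\left(\sqrt{x\mathcal D}+e^{-\sqrt b\,x/2}\right). \tag{15}
$$

For small $v_s$ we have $\xi\ge x_1$, so $\zeta+\psi_\xi$ is supported in $[0,\xi]$. The bound on $\Lambda$ follows.

Combining (5), (13) and the evolution of $\int\zeta u$ yields the identity

$$
\frac d{dt}(E+\Lambda)+vG(c_L)=-\mathcal D+vQ+\mu J_\xi,\qquad Q=\mu\int\zeta'u-\tfrac12c_x(0)^2 . \tag{16}
$$

To bound $Q$, integrate $wc_x$ over $(0,R)$, where $x_1\le R\le L$:

$$
Q=\left[G(c)-\mu u-\tfrac12c_x^2-wu\right]_{x=R}+\int_0^Rw_xu\,dx .
$$

By (15), we can fix first $R$ large and then $d_0$ small so that $Q\le G(c_+)-\mu u_++\gamma$ whenever $\mathcal D\le d_0$. We take $v_s$ small enough that $\xi\ge R$. For all states, (15) and the definition of $Q$ give $Q\le C(1+\sqrt{\mathcal D})$. Together these imply

$$
Q\le G(c_+)-\mu u_++\gamma+C\mathcal D .
$$

The first bound in (15) and the definition of $\xi$ give

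$$
J_\xi\le vu_++(1+v/v_0)\sqrt{\mathcal D/\xi}. \tag{17}
$$

On the given velocity interval, $(1+v/v_0)^2\le\frac92v/v_0$. Young's inequality then gives

$$
\mu J_\xi\le\mu vu_++\tfrac34\mathcal D+\mu^2v/a_+ .
$$

The right side of (16) is thus at most $-\mathcal D/4-\gamma v+Cv\mathcal D$. For small $v_s$ this proves (14). ∎

*Proof of Theorem 2.* Take $v_0\le v_s$ and $L_0=\xi$. Let $\theta(t)$ be $T$-periodic, equal to 0 on the exceptional interval, and equal to 1 elsewhere except for two adjacent linear ramps of unit duration.

*LC phase.* Add $\theta$ times (14) to $1-\theta$ times (5). The term $\dot\theta\Lambda$ is absorbed by $\mathcal D/8$ up to a constant, so

$$
\frac d{dt}(E+\theta\Lambda)+vG(c_L)\le-\gamma v_0\theta+C_\xi\mathbf 1_{\{\theta<1\}} .
$$

Averaging gives

$$
T\langle vG(c_L)\rangle\le-\gamma v_0(T-3)+3C_\xi .
$$

This is negative for large $T$, uniformly in $L$. Hence $c_L>c_{\rm LC}$ recurs while the plate moves.

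*LE phase.* Let $r\le1$ and $h=(r-x)_+$. Testing (1) with $hu$ gives

$$
\frac12\frac d{dt}\int hu^2+\frac v2\int_0^ru^2=-\int(hu)_xw_x\le2r^{3/2}\|c_x\|_\infty\sqrt{\mathcal D}\le Cr^{3/2}(1+\mathcal D).
$$

By (6) and the Cauchy-Schwarz inequality, for any waveform,

$$
\Big\langle\frac vr\int_0^r|u|\,dx\Big\rangle\le Cr^{1/4}(1+\bar v). \tag{18}
$$

Now add $\theta$ times (13), written with $\xi$, to $1-\theta$ times (13), written with $r$. Averaging gives

$$
\langle vu_L\rangle=\Big\langle\theta J_\xi+(1-\theta)J_r+\dot\theta\int(\psi_\xi-\psi_r)u\Big\rangle .
$$

We bound the first term by (17). For the second we use (18) and $|r^{-1}\int_0^rw_x|\le\sqrt{\mathcal D/r}$. For the third we use (15). The set $\{\theta<1\}$ has time fraction at most $3/T$, so (6) yields

$$
\langle vu_L\rangle\le(1+\bar v)\left[C\left(v_0^{1/2}+r^{1/4}+(rT)^{-1/2}\right)+C_\xi T^{-1/2}\right].
$$

Choose $v_0$ and $r$ small, and then $T_0$ large, so that the right side is below $\bar v|c_0|/2$. Then $c_L<c_0/2$ recurs while the plate moves. For $\bar v\ge1$ we have $1+\bar v\le2\bar v$, so the choices are uniform. ∎

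**Corollary.** *For every $\bar v>0$ and $L\ge L_0$, there is a forcing with mean $\bar v$ for which all solutions converge to one locked stripe pattern with integer $W\ge1$. For large $\bar v$, the fixed period $T_0$ achieves this for all $L_0\le L\le\bar v^2/C$.*

*Proof.* Take $T\ge T_0$ with $(\bar v-v_0)T>L$, and let the exceptional interval be a sufficiently fast stroke at constant speed. Theorems 1(ii) and 2 then apply.

For large $\bar v$, take $T=T_0$ and a constant-speed stroke of duration 1. Then $V\le\bar vT_0$, and Theorem 1(i) applies for $L\le\bar v^2/C$. ∎

In the second case the domain can hold a number of pattern periods proportional to $\bar v$. Locking there does not rely on emptying the domain between strokes.

We now return to the harmonic forcing (2).

**Theorem 3.** *Let $L\ge3a_+/(2v_s)$ and $\bar v\ge C\sqrt L$, with $C$ a sufficiently large constant. Then the conclusion of Theorem 1 holds for all $A\in[0,1]$ and $\omega>0$. Put*

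$$
\Pi=\bar v\,(1-A+\omega^2).
$$

*There are $0<\Pi_-<\Pi_+$, depending on $L$ but not on $\bar v,A,\omega$, such that:*

*(a) if $\Pi\le\Pi_-$, the locked state deposits stripes, with integer $W\ge1$;*

*(b) if $\Pi$ and $\bar v$ both exceed $\Pi_+$, then $|c_*-c_0|<|c_0|/2$ everywhere and $W=0$.*

*Proof.* Theorem 1(i) applies because $V\le2\bar v$.

We first need bounds on $c_*$ that do not depend on the forcing. Testing (1) with $u$ gives

$$
\frac12\frac d{dt}\|u\|_2^2+\frac v2u_L^2=-\|u_{xx}\|_2^2-\int\phi'(c)u_x^2-\mu\int\zeta'u_x\le\|u\|_2^2+C .
$$

Here we used $\phi'\ge-1$ and $2\|u_x\|_2^2\le\|u_{xx}\|_2^2+\|u\|_2^2$.

Add (5), and note that $G+u^2/2\ge0$. By Lemma 1, $Y=E+\frac12\|u\|_2^2\ge0$ satisfies

$$
\dot Y\le C_L-\mathcal D/4,\qquad Y\le C_L(1+\mathcal D).
$$

Consequently, along the periodic solution,

$$
\|u\|_{H^1}\le C_L,\qquad\int_{t-1}^t\mathcal D\,dt'\le C_L . \tag{19}
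$$

(a) Take $v_0=v_s$ and $\Pi_-\le v_0/2$. Since $\min v\le\Pi$ and $\bar v\ge2v_0$, the velocity crosses the interval $[v_0/2,2v_0]$ in each period. During the crossing,

$$
\dot v^2\le2\bar vA\omega^2(v-\min v)\le4v_0\Pi ,
$$

so the crossing lasts a time $\tau\ge\frac34\sqrt{v_0/\Pi}$. Integrating (14) over it and using (19) gives

$$
\int vG(c_L)\,dt\le C_L-\gamma v_0\tau/2 .
$$

This is negative for small $\Pi$, so the LC phase is deposited.

Next use (6), (13) and (18) with $r=\bar v^{-2/3}$. They give $\langle vu_L\rangle\le C\bar v^{5/6}$, which is below $\bar v|c_0|/2$ for large $\bar v$. The LE phase is therefore deposited as well.

(b) Put $N=\int e^{-x}u^2$. Equations (1) and (19) give

$$
\dot N\le-vN-2\int(e^{-x}u)_xw_x\le-vN+C_L\sqrt{\mathcal D}.
$$

Hence, for $0<t_*\le1$,

$$
N(t)\le C_L\left(e^{-d}+\sqrt{t_*}\right),\qquad d=\int_{t-t_*}^tv\,dt' . \tag{20}
$$

Let $\alpha=\omega t_*/2$. Using $1-|\sin\alpha|/\alpha\ge\min(\alpha^2,1)/7$, we find

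$$
d\ge\bar vt_*\left(1-A\,\frac{|\sin\alpha|}{\alpha}\right)\ge\frac{t_*^3}{56}\min(\Pi,\bar v).
$$

Choosing $t_*$ small and then $\Pi_+$ large makes $N$ arbitrarily small. Finally, $\|u\|_\infty^2\le2\|u\|_2\|u_x\|_2\le C_L\sqrt N$. ∎

Thus harmonic forcing produces stripes at arbitrarily large velocities. At fixed $L$, the patterning region has width of order $\bar v^{-1}$ in $A$ and of order $\bar v^{-1/2}$ in $\omega$. Its shortest repeat length $\bar vT$ is of order $\bar v^{3/2}$.

Stop-and-go forcing reduces this length to order $\bar v$. That order is optimal at fixed $L$: for large $\bar v$, Eq. (20) excludes stripes for every waveform with $T\le t_*/2$.

## V. Temporal forcing in two dimensions

In the simulations of Ref. [5], weak harmonic forcing promotes oblique, branched and lattice patterns. The forcings of Theorem 1 remove all of them.

**Theorem 4.** *Theorem 1 holds on $(0,L)\times\mathbb R/L_y\mathbb Z$, with $C_*$ and $V_*$ also depending on $L_y$. The attracting state $c_*$ is independent of $y$. Consequently, the Corollary and Theorem 3 hold in two dimensions, and the stripes are parallel to the meniscus.*

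*Proof.* The proof of Theorem 1 used the dimension only through Lemma 1, so it suffices to establish (7).

At $x=0$ we have $c_y=c_{xx}=0$, and at $x=L$ we have $c_x=c_{xy}=0$. Hence $p\cdot p_x=0$ on both boundaries, and (8) holds unchanged.

Kato's inequality and $\phi'\ge-1$ give $-\Delta|p|\le|p|+|f|$ in the weak sense, with Neumann conditions. After even reflection, the local bound for subsolutions [17, Theorem 8.17] states that

$$
\sup_{B_1}|p|\le C\left(\|p\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}\right)
$$

for concentric discs of radii 1 and 2. With (8), this proves the gradient bound.

For $k\ge1$, Kato's inequality also gives

$$
(k^2-\Delta)|u|\le|w|+\mu+k^2|u|-\operatorname{sgn}(u)G'(c)\le|w|+Ck^3 .
$$

The $y$-average of $w$ is bounded by $C\sqrt{L\mathcal D}$. The remainder of $w$ has $L^2$ norm at most $C\sqrt{\mathcal D}$, by Poincaré's inequality in $y$.

The resolvent $(k^2-\Delta)^{-1}$, with Dirichlet condition at $x=0$ and Neumann condition at $x=L$, preserves positivity. Its norm on $L^\infty$ is at most $k^{-2}$. By the method of images, its norm from $L^2$ to $L^\infty$ is at most $C/k$. Therefore

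$$
\|u\|_\infty\le C\left(k+k^{-2}\sqrt{L\mathcal D}+k^{-1}\sqrt{\mathcal D}\right).
$$

The choice $k=1+(L\mathcal D)^{1/6}+\mathcal D^{1/4}$ completes the proof of (7).

Finally, every $y$-translate of $c_*$ is a $T$-periodic solution. By uniqueness, $c_*$ does not depend on $y$. ∎

## VI. Conclusion and outlook

Velocity modulation alone can select a unique stripe pattern in the LB model, regardless of the initial state and of transversal perturbations. The finite widening of the patterning range observed in Ref. [5] extends to all positive mean velocities once the waveform is chosen suitably. For the harmonic forcing used there, the range has no upper limit, and its asymptotic shape is governed by $\bar v(1-A+\omega^2)$.

The results have limits. We have not evaluated the constants, and condition (i) of Theorem 1 concerns velocities far above those simulated in Ref. [5]. At those smaller velocities, Theorem 2 gives stripes on arbitrarily long domains, but our proof of locking needs a stroke longer than the domain. We show that $W$ is a positive integer without determining its value. The fractional plateaus near $\bar v=0.06$ remain a numerical finding, and Theorem 1 shows that they cannot persist at large $\bar v$.

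Natural next steps are to locate the transition from fractional to purely integer locking, and to test the fast-stroke protocols in the hydrodynamic model, where the meniscus itself responds to the forcing.
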